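\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Div}{\mathop{\rm div}}
\newcommand{\head}[1]{\medskip\noindent\underline{\bf #1}\par\nobreak\smallskip}
\newtheorem{result}{Result}

\begin{document}
\begin{center}
{\bf REGULAR STARS IN A PURE GEOMETRIC FIELD THEORY:\\
THE GENERAL SOLUTION AND ITS COMPACTNESS LIMITS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Wanas and Ammar derived a stellar model from a field theory whose
material-energy tensor is built from a tetrad. Their model is singular inside
the star, and its tetrad cannot carry a Schwarzschild exterior. We reduce the
sixteen field equations of the theory, without any symmetry, to a condition on
the divergences of the four tetrad vectors. We then find all regular static
configurations with a spherically symmetric tetrad. The metric fixes the tetrad
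through a twist angle, which the earlier model lacks. Every regular spherical
star of general relativity with $p_r\ge0$ and $\rho>p_r+2p_T$ is a
singularity-free solution, with an exact Schwarzschild exterior. For the usual
barotropic equations of state, a star is a solution if and only if $3p\le\rho$
at its center. With no assumption on the matter, the mass and radius obey
$0\le 2M/a<8/9$. For perfect fluids the limit is
$(72\sqrt2-64)/49\simeq0.772$, and it falls to $320/441\simeq0.726$ if the
pressure is non-negative and the mean density does not increase outwards. All
three limits are sharp.
\end{abstract}

\section{Introduction}

The equilibrium of a star is a balance between gravity and pressure. General
relativity (GR) expresses it through the equations
\begin{equation}
G_{\mu\nu}\equiv R_{\mu\nu}-\tfrac12 g_{\mu\nu}R=-8\pi T_{\mu\nu},\tag{1.1}
\end{equation}
in units with $G=c=1$. Both $T_{\mu\nu}$ and its equation of state have to be
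supplied from outside the geometry. A pure geometric theory tries instead to
construct this tensor from the geometry itself.

Wanas \& Ammar (2010) proposed such a theory in absolute parallelism (AP)
geometry. They applied it to stars (Wanas \& Ammar 2009, hereafter WA), using
the tetrad of Robertson (1932), and found one perfect fluid solution. A
mass--radius relation was later sought within the same approach (Wanas et al.\
2018). The WA solution has two defects. Its density and pressure diverge at
$\sqrt{4/7}$ of the coordinate radius. Also, it is joined to the Schwarzschild
field only through the values of the metric coefficients, and that field does
not solve the equations for the tetrad used. It has thus remained open whether
the theory contains any regular star.

Our aim is to answer this question completely for static spherical stars with a
spherically symmetric tetrad. We obtain:\\
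(i) The integration of the field equations without symmetry (Result 1).\\
(ii) A necessary and sufficient condition for a regular static metric to be a
solution, and a formula for its tetrad (Results 2 and 3).\\
(iii) Regular stars for every equation of state with $0\le3p<\rho$, and the
exact range of central pressures for a wide barotropic class (Result 4).\\
(iv) Three sharp limits on the ratio of mass to radius (Result 5).

Several earlier works are close to ours. The general spherically symmetric
tetrad, with its twist angle, is known (Hohmann et al.\ 2019). L\'opez, Coley
\& van den Hoogen (2025) used it to study horizons in the New General
Relativity of Hayashi \& Shirafuji (1979). Golovnev, Semenova \& Vandeev (2023)
solved the static vacuum equations of that theory without twist, and one of
their degenerate cases has the same family of solutions as WA. The inequality
that appears in Result 3 was derived in GR, from an energy condition, by
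Karageorgis \& Stalker (2008), in their proof of a bound of Andr\'easson
(2008). Here it is a consequence of the field equations alone. The proof of
Result 5 adapts the methods of Buchdahl (1959) and Bondi (1964).

Section 2 collects the geometry that we need. In section 3 the field equations
are integrated. Section 4 treats spherical symmetry. The solutions are discussed
and compared with the WA model in section 5, and section 6 states what remains
open.

\section{The Underlying Geometry}

An AP-space is a connected 4-manifold with a tetrad of vector fields
$\lambda_i$ ($i=0,1,2,3$). We write $\lambda^i=\lambda^i_\mu dx^\mu$ for the
dual forms. We take the tetrad real, and put
$g_{\mu\nu}=\eta_{ij}\lambda^i_\mu\lambda^j_\nu$ with
$\eta_{ij}={\rm diag}(-1,1,1,1)$. This is equivalent to the use of an imaginary
time leg in WA.

\head{Connection, Contortion and Basic Vector}
A stroke denotes differentiation with the connection
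$\Gamma^\alpha{}_{\mu\nu}=\lambda_i^\alpha\lambda^i_{\mu,\nu}$, and a semicolon
differentiation with the Christoffel symbols. The tetrad is parallel for
$\Gamma$, so any vector with tetrad components $A_i=A_\mu\lambda_i^\mu$
satisfies
\begin{equation}
A_{\mu|\nu}=\lambda^i_\mu\,\partial_\nu A_i .\tag{2.1}
\end{equation}
The contortion and the basic vector are
\begin{equation}
\gamma^\alpha{}_{\mu\nu}=\lambda_i^\alpha\lambda^i_{\mu;\nu},\qquad
C_\mu=\gamma^\alpha{}_{\mu\alpha},\tag{2.2}
\end{equation}
and $\gamma_{\alpha\mu\nu}=-\gamma_{\mu\alpha\nu}$. We put $C^2=C_\mu C^\mu$.
Differentiating $\lambda_i^\alpha\lambda^i_\mu=\delta^\alpha_\mu$ shows that
\begin{equation}
C_i=-\lambda^\alpha_{i\,;\alpha}=-\Div\lambda_i .\tag{2.3}
\end{equation}

\head{Second Order Tensors}
The theory uses the tensors
\begin{equation}
\begin{gathered}
\psi_{\mu\nu}=2\gamma^\alpha{}_{(\mu\nu)|\alpha},\qquad
\phi_{\mu\nu}=2C_\alpha\gamma^\alpha{}_{(\mu\nu)},\qquad
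\omega_{\mu\nu}=\gamma^\epsilon{}_{\mu\alpha}\gamma^\alpha{}_{\nu\epsilon},\\
\theta_{\mu\nu}=C_{\mu|\nu}+C_{\nu|\mu},\qquad
\varepsilon_{\mu\nu}=C_{\mu|\nu}-C_{\nu|\mu}.
\end{gathered}\tag{2.4}
\end{equation}
Since $\Gamma$ has no curvature, the Ricci tensor of the metric, with the sign
convention of (1.1), obeys the identity (Mikhail 1962; Table 1 of WA)
\begin{equation}
R_{\mu\nu}=\tfrac12(\psi_{\mu\nu}-\phi_{\mu\nu}-\theta_{\mu\nu})
+\omega_{\mu\nu}.\tag{2.5}
\end{equation}
The skew symmetry of the contortion gives
$g^{\mu\nu}\gamma^\alpha{}_{\mu\nu}=-C^\alpha$. The traces therefore satisfy
$\psi=-\theta$ and $\phi=-2C^2$, and so
\begin{equation}
R=\omega-\theta+C^2 .\tag{2.6}
\end{equation}

\section{The Field Theory Used}

\head{Field Equations}
The symmetric and skew parts of the field equations are (WA, equations (3.5),
(3.6) and (3.9))
\begin{equation}
G_{\mu\nu}=T^*_{\mu\nu}\equiv\tfrac12\psi_{\mu\nu}-\tfrac12\phi_{\mu\nu}
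+\omega_{\mu\nu}-\tfrac12g_{\mu\nu}\omega,\qquad \varepsilon_{\mu\nu}=0.
\tag{3.1}
\end{equation}
The geometric material-energy tensor $T^*_{\mu\nu}$ takes the place of
$-8\pi T_{\mu\nu}$. A stellar surface is seldom smooth, so we require only that
the tetrad be locally Lipschitz, and we read (3.1) in the sense of
distributions. The identities of section 2 remain true for such tetrads, as is
seen by smoothing and passing to the limit.

\head{Reduction of the Field Equations}
From (2.5) and (2.6),
\[
G_{\mu\nu}-T^*_{\mu\nu}=-\tfrac12\theta_{\mu\nu}
+\tfrac12g_{\mu\nu}(\theta-C^2).
\]
If this vanishes, its trace gives $\theta=\frac43C^2$, and then
$\theta_{\mu\nu}=\frac13C^2g_{\mu\nu}$. The converse is immediate. Adding
$\varepsilon_{\mu\nu}=0$ and using (2.1), we see that the sixteen equations
(3.1) are equivalent to
\begin{equation}
C_{\mu|\nu}=\tfrac16C^2g_{\mu\nu},\qquad\mbox{that is,}\qquad
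dC^i=\tfrac16C^2\lambda^i .\tag{3.2}
\end{equation}

\head{Integration}
The functions $C^i$ are locally bounded. By (3.2) they are locally Lipschitz,
and hence continuously differentiable. It also follows that
$d(C^2)=\frac13C^2\,C_i\lambda^i$. Along any curve this is a linear homogeneous
equation for $C^2$, so $C^2$ vanishes everywhere or nowhere.

In the first case (3.2) says that the $C^i$ are constants. In the second case
the forms $dC^i$ are independent, so $y^i=C^i$ are local coordinates, and
\begin{equation}
\lambda^i=\frac{6\,dy^i}{y^2},\qquad y^2=\eta_{ij}y^iy^j .\tag{3.3}
\end{equation}
Conversely, for the tetrad (3.3) formula (2.3) gives $C^i=y^i$, so it is a
solution. The inversion $y^i\mapsto6y^i/y^2$ turns its metric into that of
Minkowski space. We have proved:

\begin{result}
A tetrad solves (3.1) if and only if one of the following holds.\\
(a) The four divergences $\Div\lambda_i$ are constant and form a null or zero
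vector.\\
(b) The tetrad is locally of the form (3.3), in which case the metric is flat.
\end{result}

There is a simple reason for this reduction. Up to a divergence, the Lagrangian
of Wanas \& Ammar (2010) is $R-\omega$, and (2.6) gives
$R-\omega=-C^2-2C^\alpha{}_{;\alpha}$. The theory is thus the member of New
General Relativity that retains only the vector part of the torsion. The
Euler--Lagrange expression of that part is known (cf.\ L\'opez et al.\ 2025),
but we have not seen it integrated.

\section{Solution With Spherical Symmetry}

Consider a spherically symmetric metric with a regular center and areal radius
$r$. A tetrad is spherically symmetric if every rotation carries it into a
constant Lorentz transform of itself (Hohmann et al.\ 2019). {\it From here on,
a solution means a solution with such a tetrad.} The tetrad may depend on time.

After a constant Lorentz transformation we may suppose that, at one point of
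the center, $\lambda_0$ is tangent to the central world line and the
$\lambda_I$ ($I=1,2,3$) lie along the Cartesian axes. The constant matrices
that represent the rotations can be read off at this point. Hence
$u=\lambda_0$ is invariant and the $\lambda_I$ transform as a vector.

Let $n^I$ be the Cartesian components of a point of the unit sphere. The fields
$u$ and $v=n^I\lambda_I$ are fixed by the rotations about $n$, so they are
normal to the spheres of symmetry. The rest of the tetrad identifies the plane
orthogonal to $n$ with the tangent plane of the sphere. This identification is
an isometry that commutes with the rotations about $n$, so it is itself a
rotation, through an angle $\chi$ that is constant on each sphere. Thus
\begin{equation}
\lambda_0=u,\qquad
\lambda_I=n^Iv+\frac1r\,(\cos\chi\,X_I+\sin\chi\,Y_I).\tag{4.1}
\end{equation}
Here $X_I$ is the gradient of $n^I$ on the unit sphere and $Y_I$ is the
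generator of rotations about the $I$-th axis. We call $\chi$ the {\it twist}.
Robertson's tetrad has $\chi=0$.

\head{The Field Equations}
On the unit sphere $\Div X_I=-2n^I$ and $\Div Y_I=0$. Therefore
\begin{equation}
C_0=-\Div u,\qquad C_I=-n^I\Big(\Div v-\frac{2\cos\chi}{r}\Big).\tag{4.2}
\end{equation}
If the metric is not flat, Result 1 requires these components to be constant
and null. The $C_I$ are constant only if they vanish, and then $C^2=0$ forces
$C_0=0$. Hence:

\begin{result}
A tetrad (4.1) with a non-flat metric solves the field equations if and only if
\begin{equation}
\Div u=0,\qquad \cos\chi=\tfrac12\,r\Div v .\tag{4.3}
\end{equation}
\end{result}

\subsection{Fixing the Tetrad of a Static Configuration}

We write a static metric in terms of the proper distance $l$ from the center,
\begin{equation}
ds^2=-N(l)^2dt^2+dl^2+r(l)^2d\Omega^2,\qquad 0\le l<\infty .\tag{4.4}
\end{equation}
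A prime denotes $d/dl$, and a dot denotes $r\,d/dl$. We call the metric
{\it regular} if:
\begin{itemize}
\item $N>0$ everywhere, and $r>0$ for $l>0$;
\item $N'$ and $r'$ are locally Lipschitz;
\item $r(0)=N'(0)=0$, $r'(0)=1$, and $N''$ and $r''/l$ have finite limits at
$l=0$.
\end{itemize}
This allows jumps of the density, but no singularities and no surface layers.
Formulas containing second derivatives are understood almost everywhere. Define
\begin{equation}
s=r',\qquad h=\frac{rN'}{N},\qquad W=s+\frac h2 .\tag{4.5}
\end{equation}

By continuity from the center, $u$ and $v$ are obtained from the static frame
by a boost $\zeta(t,l)$:
\[
u=\cosh\zeta\,N^{-1}\partial_t+\sinh\zeta\,\partial_l,\qquad
v=\sinh\zeta\,N^{-1}\partial_t+\cosh\zeta\,\partial_l .
\]
Then $\Div u=v(\zeta)+\sinh\zeta\,(Nr^2)'/(Nr^2)$, and so
\[
v(Nr^2\sinh\zeta)=Nr^2\cosh\zeta\;\Div u .
\]
By (4.3), $Nr^2\sinh\zeta$ is constant on each integral curve of $v$. (For a
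Lipschitz tetrad this holds first on almost every curve, and then on all of
them by continuity.) These curves obey $|dt/dl|<1/N$, so each one reaches the
center. There $r=0$ and $\zeta$ is bounded, so the constant is zero. Hence
$\zeta\equiv0$.

It follows that $\Div v=(Nr^2)'/(Nr^2)=2W/r$, and the remaining field equation
is
\begin{equation}
\cos\chi=W .\tag{4.6}
\end{equation}
Being continuous, $\chi$ is then independent of $t$. In the coordinates
$x^I=l\,n^I$ the tetrad is
\begin{equation}
\lambda_0=\frac1N\partial_t,\qquad
\lambda_I=\partial_I+\Big(\frac lr\cos\chi-1\Big)(\partial_I-n^I\partial_l)
+\frac lr\sin\chi\;\epsilon_{IJK}\,n^J\partial_K .\tag{4.7}
\end{equation}
If this tetrad is locally Lipschitz, then so is $\chi$, as is seen along a ray.
Conversely, let $\chi=\arccos W$ be locally Lipschitz. Since $W(0)=1$, both
radial coefficients in (4.7) are Lipschitz and vanish at $l=0$. The tetrad is
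then locally Lipschitz, including at the center, and it has $C_i=0$. This gives
the classification.

\begin{result}
A non-flat regular metric (4.4) belongs to a solution if and only if $|W|\le1$
and $\arccos W$ is locally Lipschitz on $[0,\infty)$. The tetrad is necessarily
static, and is given by (4.6) and (4.7). It is unique up to a constant Lorentz
transformation and the sign of $\chi$ on each interval where $|W|<1$.
\end{result}

Since $(\sqrt N r)'=\sqrt N\,W$, the general static solution can be written by
one quadrature. With $d\sigma=\sqrt N\,dl$ it is
\begin{equation}
ds^2=-N^2dt^2+\frac1N\Big[d\sigma^2
+\Big(\int_0^\sigma\cos\chi\,d\sigma\Big)^2d\Omega^2\Big],\tag{4.8}
\end{equation}
where $N(\sigma)$ and $\chi(\sigma)$ are free, apart from regularity.

\subsection{The Material Distribution}

On a solution $T^*_{\mu\nu}=G_{\mu\nu}$. The geometric density $\rho$ and the
radial and tangential pressures $p_r$, $p_T$ are therefore given by the usual
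components of the Einstein tensor:
\begin{equation}
\begin{gathered}
8\pi r^2\rho=1-s^2-2\dot s,\qquad 8\pi r^2p_r=s^2+2sh-1,\\
8\pi r^2p_T=\dot s+\dot h+h^2 .
\end{gathered}\tag{4.9}
\end{equation}
The mass function $m=\frac12r(1-s^2)$ obeys $m'=4\pi r^2\rho s$. At the center
$\rho$ has a limit $\rho_c$, both pressures have the same limit $p_c$, and
\begin{equation}
h=\tfrac{4\pi}3(\rho_c+3p_c)\,l^2+o(l^2),\qquad
W=1-\tfrac{2\pi}3(\rho_c-3p_c)\,l^2+o(l^2).\tag{4.10}
\end{equation}
Thus {\it every solution has $3p_c\le\rho_c$}.

Combining the three equations (4.9) gives
\begin{equation}
2\dot W=1-W^2-F,\qquad F\equiv\tfrac34h^2+4\pi r^2(\rho-p_r-2p_T).\tag{4.11}
\end{equation}
With $(\sqrt Nr)'=\sqrt NW$, this integrates to
\begin{equation}
\sqrt N\,r\,(1-W^2)=\int_0^l\sqrt N\,W F\,dl .\tag{4.12}
\end{equation}

\head{Regularity of the Twist}
Suppose that, near the center, $F$ lies between two positive multiples of
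$l^j$, for some $j\ge2$. By (4.12) so does $1-W^2$, and (4.11) gives
$W'=O(l^{j-1})$. Hence $(\arccos W)'=O(l^{j/2-1})$ is bounded near the center.
Away from the center, $\arccos W$ is locally Lipschitz wherever $|W|<1$. If
$\rho_c>3p_c$ we can take $j=2$. By Result 3, a regular metric is therefore a
solution whenever
\begin{equation}
\rho_c>3p_c\qquad\mbox{and}\qquad |W|<1\quad\mbox{for all }l>0 .\tag{4.13}
\end{equation}
If, in addition, the metric is smooth, then so is the tetrad. Indeed, $r/l$ and
$W$ are then smooth functions of $l^2$, and $(1-W^2)/l^2$ is positive. So
$(lW/r-1)/l^2$ and $(\sin\chi)/r$ are smooth functions of $l^2$, which makes
(4.7) smooth.

\head{Existence of Regular Configurations}
Let $p_r\ge0$. Then $s^2+2sh\ge1$, so $s$ never vanishes and stays positive.
Moreover,
\begin{equation}
4sW=1+3s^2+8\pi r^2p_r=4-\frac{6m}{r}+8\pi r^2p_r ,\tag{4.14}
\end{equation}
so $W>0$. If also $\rho\ge p_r+2p_T$ and $\rho_c>3p_c$, the integral in (4.12)
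is positive for $l>0$, and (4.13) holds. By (4.14), $W\le1$ is the inequality
in Theorem 4.1(1) of Karageorgis \& Stalker (2008). We need the identity (4.12)
because it also gives strictness and controls $\chi$ at the center.

Next consider a perfect fluid, $p_r=p_T=p\ge0$, with $p_c>0$. Assume that
$\rho=0$ where $p=0$, and that for $p>0$
\begin{equation}
\rho=\rho(p)>0\ \mbox{ is locally Lipschitz, and }\ p/\rho(p)\
\mbox{ is non-decreasing.}\tag{4.15}
\end{equation}
This includes the polytropes $p=K\rho^{1+1/n}$ with $n>0$, the incompressible
fluid, and the linear laws $\rho=\rho_0+p/w$ with $\rho_0\ge0$, $w>0$.

Equations (4.9) imply $\dot p=-(\rho+p)h$ and $2sh=2m/r+8\pi r^2p\ge0$. So $p$
does not increase outwards, and $3p_c\le\rho_c$ implies $3p\le\rho$ everywhere.
The case $3p_c<\rho_c$ has just been settled. If $3p_c=\rho_c$, then
$p-p_c=O(l^2)$ and hence $0\le\rho-3p=O(l^2)$. By (4.10), $F$ then lies between
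two positive multiples of $l^4$ near the center. So (4.12) again gives $W<1$
for $l>0$, and the regularity argument applies with $j=4$. We conclude:

\begin{result}
(a) Every regular static spherical configuration of GR with $p_r\ge0$,
$\rho\ge p_r+2p_T$ and $\rho_c>3p_c$ is a solution of (3.1), with the tetrad
(4.7) and the same density and pressures.\\
(b) A regular perfect fluid configuration of the class (4.15) is a solution if
and only if $3p_c\le\rho_c$.
\end{result}

\subsection{Boundary Conditions and Limits on Compactness}

By a {\it star} we mean a regular solution that, outside a sphere of areal
radius $a$, is the Schwarzschild exterior of mass $M$, extending to $r=\infty$.
Regularity makes $s$ and $h$ continuous at the surface, so the full junction
conditions hold. The surface value of $s$ is $s_a=\sqrt{1-2M/a}$. In the
following bounds we may assume $M\ne0$, so that the metric is not flat and
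Result 3 applies.

On any sphere where $p_r=0$, (4.9) gives
\begin{equation}
h=\frac{1-s^2}{2s},\qquad 1-W=\frac{(1-s)(3s-1)}{4s}.\tag{4.16}
\end{equation}
In particular, the exterior twist is given by
\begin{equation}
\cos\chi=\frac{1-3M/2r}{\sqrt{1-2M/r}},\qquad
\sin^2\chi=\frac{M(4r-9M)}{4r(r-2M)} .\tag{4.17}
\end{equation}

The following gluing rule will be used three times. Suppose that an interior
satisfies (4.13) up to and including a sphere on which $p_r=0$ and $s>0$. By
(4.16), $\frac13<s<1$ on that sphere. Attach the Schwarzschild exterior with
the same $r$ and $s$, scaling $t$ to make $N$ continuous. Then $h$ is
continuous by (4.16). Outside, $s$ increases towards $1$, so (4.13) continues
to hold. The result is a star.

\head{Arbitrary Matter}
By (4.16), $W\le1$ requires $\frac13\le s_a\le1$. If $s_a=\frac13$, then $1-W$
has a simple zero at the surface, because $s'=M/r^2>0$ outside. In that case
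$\arccos W$ is not Lipschitz. Hence $0\le2M/a<8/9$.

All positive values in this range occur. Take the interior of Florides (1974),
\[
r=L\sin(l/L),\qquad s=\cos(l/L),\qquad N\propto s^{-1/2},
\]
which has $8\pi\rho=3/L^2$, $p_r=0$ and $p_T\ge0$. By (4.16) it satisfies
(4.13) as long as $s>\frac13$. The gluing rule therefore gives a star for every
$s_a\in(\frac13,1)$ and every $L>0$.

\head{Perfect Fluids}
Following Bondi (1964), we use the variable $H=s+h$. From (4.9),
\begin{equation}
\dot H=P+8\pi r^2(p_T-p_r),\qquad P\equiv H^2-1-2h^2=2s^2-1-(s-h)^2 .
\tag{4.18}
\end{equation}
Let $p_T\le p_r$, which includes all perfect fluids. The condition $W\le1$
reads $h\ge2(H-1)$. Wherever $H\ge1$ we therefore have
\begin{equation}
\dot H\le H^2-1-8(H-1)^2=(H-1)(9-7H).\tag{4.19}
\end{equation}
At the center $H=1$. Suppose that $H$ first reaches $9/7$ at some $l_1>0$. Just
before $l_1$, (4.19) gives $(9-7H)'\ge-{\rm const}\cdot(9-7H)$. By Gronwall's
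inequality $9-7H$ cannot then vanish at $l_1$. Hence
\begin{equation}
H<\tfrac97\quad\mbox{everywhere.}\tag{4.20}
\end{equation}
At the surface $H=(1+s_a^2)/(2s_a)$, so $7s_a^2-18s_a+7<0$. Thus
\begin{equation}
s_a>\frac{9-4\sqrt2}{7},\qquad \frac{2M}{a}<\frac{72\sqrt2-64}{49}.\tag{4.21}
\end{equation}

\head{Perfect Fluids With Non-Increasing Mean Density}
Now let $p_r=p_T\ge0$, and let $m/r^3$ be non-increasing outwards. Since $M>0$,
we have $m>0$ for $l>0$, and hence $0<s<1$ and $h>0$. The condition on $m/r^3$
reads $\dot s+1-s^2\ge0$. Put $Q=s+(1-s^2)/h$. Direct differentiation gives a
form of Buchdahl's (1959) identity,
\begin{equation}
h^2\dot Q=-(\dot s+1-s^2)\,P-(1-s^2)(\dot H-P).\tag{4.22}
\end{equation}
The last term vanishes for a perfect fluid. So $Q$ is non-decreasing wherever
$P<0$.

The condition $W\le1$ also reads $h\le2(1-s)$, which gives
$Q\ge\frac12(1+3s)$. Hence $Q>11/7$ near the center. Suppose that $Q$ reaches
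$11/7$, and consider the first sphere where it does. There $s\le\frac57$. If
$s\le\frac23$, then $P\le2s^2-1<0$. If $\frac23<s\le\frac57$, then
$s-h\ge3s-2>0$, and
\[
P\le2s^2-1-(3s-2)^2=(1-s)(7s-5)\le0 .
\]
Here $P=0$ would require $(s,h)=(\frac57,\frac47)$, which (4.20) excludes. So
$P<0$ on this sphere and near it. Then $Q$ cannot have decreased to $11/7$, a
contradiction.

Thus $Q>11/7$ for all $l>0$. At the surface $Q=3s_a$ by (4.16), and therefore
\begin{equation}
s_a>\frac{11}{21},\qquad \frac{2M}{a}<\frac{320}{441}.\tag{4.23}
\end{equation}

\head{Sharpness of the Fluid Limits}
We place an envelope on a core, as Bondi did in GR. The core is a power-law
metric in an isotropic radius $\xi$, of a type familiar among exact fluid
spheres (cf.\ Delgaty \& Lake 1998):
\begin{equation}
\begin{gathered}
ds^2=-(1+\xi^2)^{c}\,dt^2+(1+\xi^2)^{-b}(d\xi^2+\xi^2d\Omega^2),\\
c=\sqrt{\delta+\delta^2/2},\qquad b=c-\delta,\qquad 0<\delta\le\tfrac27 .
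\end{gathered}\tag{4.24}
\end{equation}
Note that $0<b<1$. Here the dot is $\xi\,d/d\xi$. With $z=\xi^2/(1+\xi^2)$ we
have $\dot z=2z(1-z)$ and
\[
s=1-bz,\qquad h=cz,\qquad H=1+\delta z,\qquad W=1-(\tfrac12c-\delta)z .
\]
The relation $2c^2=2\delta+\delta^2$ gives $\dot H=P$, so the matter is a
perfect fluid. Further,
\begin{equation}
\begin{gathered}
8\pi r^2\rho=bz\,[\,6-(4+b)z\,],\qquad 8\pi r^2p=2\delta z(1-z)+c^2z^2,\\
\dot s+1-s^2=b(2-b)z^2 ,
\end{gathered}\tag{4.25}
\end{equation}
and all three quantities are positive for $\xi>0$.

For $\delta<\frac27$ we have $c>2\delta$, so the core satisfies (4.13). Cut it
at a finite $\xi>0$, and denote the values there by a subscript $0$. As
$\delta\to\frac27$ and $\xi\to\infty$,
\[
(s_0,h_0)\to(\tfrac57,\tfrac47),\qquad H_0\to\tfrac97,\qquad
Q_0\to\tfrac{11}7 .
\]
An envelope is specified by continuing $s$ and $h$. Its metric is recovered
from $\dot l=r$, $\dot r=sr$ and $\dot N=hN$.

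For (4.21), continue with $\dot s=-k$ and $\dot H=P$, where $k$ is a large
constant. This is a perfect fluid with $8\pi r^2\rho=1-s^2+2k>0$. As a function
of $s$, the variable $H$ obeys
\[
\frac{dH}{ds}=-\frac{H^2-1-2(H-s)^2}{k}.
\]
So $H\to H_0$ in $C^1[0,s_0]$ as $k\to\infty$. For large $k$, the quantity
$W=\frac12(H+s)$ therefore decreases outwards and stays in $(0,1)$. The
function $8\pi r^2p=2sH-s^2-1$ also decreases outwards. It vanishes at a value
of $s$ that tends to $H_0-\sqrt{H_0^2-1}$ as $k\to\infty$. The gluing rule gives
a star. Letting $H_0\to\frac97$, we get $s_a\to(9-4\sqrt2)/7$.

For (4.23), continue instead with $\dot s=-(1-s^2)$ and
$h=(1-s^2)/(Q_0-s)$. Then $m/r^3$ and $Q$ are constant. By (4.22), $\dot H=P$,
so the envelope is a perfect fluid, of uniform positive density. In it
\[
1-W=\frac{(1-s)(2Q_0-1-3s)}{2(Q_0-s)},\qquad
8\pi r^2p=\frac{(1-s^2)(3s-Q_0)}{Q_0-s}.
\]
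The first expression is positive at $s_0$, and so remains positive as $s$
decreases; also $W>0$, since $s$ and $h$ are positive. The pressure is positive
until $s=Q_0/3$. The gluing rule gives a star with non-increasing mean density,
and $s_a=Q_0/3\to11/21$. This completes the proof of the following result.

\begin{result}
Every star of the theory has $M\ge0$. Its compactness $2M/a$ is strictly below
the limit given in the middle column of Table 1. Each limit is approached by
stars of the class concerned that have positive density and non-negative
pressures.
\end{result}

\begin{center}
Table 1: Least Upper Bounds of $2M/a$\\[2mm]
\begin{tabular}{|l|c|c|}\hline
Matter & Present theory & GR (with $\rho,p\ge0$)\\ \hline
Arbitrary & $8/9\simeq0.889$ & $1$\\ \hline
Perfect fluid & $(72\sqrt2-64)/49\simeq0.772$ & $12\sqrt2-16\simeq0.971$\\
 & & (Bondi 1964)\\ \hline
Perfect fluid, $p\ge0$, & $320/441\simeq0.726$ & $8/9\simeq0.889$\\
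$m/r^3$ non-increasing & & (Buchdahl 1959)\\ \hline
\end{tabular}
\end{center}

\section{Discussion}

The regular stars of the theory are those stars of GR for which $W$ is the
cosine of a Lipschitz angle. We draw attention to six consequences.

\medskip\noindent
(1) {\bf The earlier model.} The tetrad used by WA has $\chi=0$, $N=1/|A|$ and
$r=\xi/B$. For it
\[
W=1-\frac\xi2\,\frac{d}{d\xi}\ln|AB^2| ,
\]
so (4.6) reproduces their relation $AB^2={\rm const}$. By (4.17), an exterior
with $\chi\equiv0$ has $M=0$. No star of non-zero mass can therefore be built
on Robertson's tetrad. The central ratio $p/\rho=1/3$ found by WA is the
borderline case of (4.10), forced by the absence of twist.

\medskip\noindent
(2) {\bf The singularity.} Up to scale, the WA solution is (4.24) with
$\delta=\frac27$ and with $\xi^2$ replaced by $-\xi^2$. The replacement produces
the singularity, at $\xi=1$. It also makes $z$ negative, so by (4.25) the
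central density and pressure are negative. Accordingly $N$ decreases outwards
in that model. The positive values reported by WA come from their
identification (4.29). It is appropriate to the signature $(+,-,-,-)$, whereas
their mixed components were evaluated in the opposite signature. With the sign
used in (4.24), the solution is regular but has no surface. It is the limit of
the cores used above to approach both fluid limits in Table 1.

\medskip\noindent
(3) {\bf Equation of state.} The general solution (4.8) has two free functions,
and Result 4 admits very different kinds of matter. The field equations thus do
not select an equation of state. Nor do they relate $M$ and $a$ beyond
Result 5. What they impose is the inequality $|W|\le1$. An ideal gas of massive
particles, degenerate or not, and with or without radiation, has $3p<\rho$. So
the regular static GR models made of such matter are all solutions, whether they
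describe main sequence stars or white dwarfs. A neutron star with
$3p_c>\rho_c$ is excluded.

\medskip\noindent
(4) {\bf A model in closed form.} The star of uniform density has
$r=L\sin(l/L)$, $s=\cos(l/L)$, $N=\frac12(3s_a-s)$ and
$p_c/\rho=(1-s_a)/(3s_a-1)$. By Result 4(b), it is a solution exactly when
$2M/a\le5/9$. Its tetrad is (4.7), with
\[
\cos\chi=s+\frac{1-s^2}{2(3s_a-s)}
\]
inside the star and (4.17) outside.

\medskip\noindent
(5) {\bf Mass and twist.} By (4.17), $M=\lim_{r\to\infty}r\sin^2\chi$. The
tetrad tends to the Cartesian one at infinity, and the mass is recorded in its
twist. Since $|\chi|\sim\sqrt{M/r}$, an expansion of the tetrad in integer
powers of $M$ misses these solutions. Each star of positive mass has a mirror
image with the opposite twist and the same metric.

\medskip\noindent
(6) {\bf Other tetrad theories.} Our stars have $C_\mu=0$, and there the first
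variation of $\sqrt{-g}\,C^2$ vanishes. Take the Lagrangian of GR with ordinary
matter, and add any constant multiple of $C^2$. This gives a one-parameter
family of New General Relativity models. The stars of Result 4, with their
Schwarzschild exteriors, solve every model of the family exactly. The untwisted
exterior solutions of these models (Hayashi \& Shirafuji 1979; Golovnev et al.\
2023) are not Schwarzschild when the added term is present.

\section{Concluding Remarks}

The pure geometric theory does contain regular stars, and the static spherical
ones with a symmetric tetrad are now all known. They exist because the tetrad
can twist about the radial direction. The requirement that the twist be real
gives positivity of the mass and the limit $8/9$ without any energy condition.

Three restrictions should be kept in mind. First, the necessary conditions in
Results 3--5 assume that the tetrad shares the spherical symmetry of the metric,
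as it does in WA. We make no claim about less symmetric tetrads or rotating
stars, although Result 1 applies to them. Second, the limit $320/441$ holds in
particular when the density itself is non-increasing. Our extremal stars have a
density that jumps upwards at the edge of the core, so sharpness in that smaller
class is not claimed. Third, Result 1 shows that the field equations leave the
metric largely undetermined. A study of evolution or stability would need a
further principle to complete the theory.

\section*{References}
\begin{flushleft}
Andr\'easson H., 2008, J. Differential Equations, 245, 2243.\\
Bondi H., 1964, Proc. Roy. Soc. Lond. A, 282, 303.\\
Buchdahl H.A., 1959, Phys. Rev., 116, 1027.\\
Delgaty M.S.R., Lake K., 1998, Comput. Phys. Commun., 115, 395.\\
Florides P.S., 1974, Proc. Roy. Soc. Lond. A, 337, 529.\\
Golovnev A., Semenova A.N., Vandeev V.P., 2023, preprint (arXiv:2305.03420).\\
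Hayashi K., Shirafuji T., 1979, Phys. Rev. D, 19, 3524.\\
Hohmann M., J\"arv L., Kr\v{s}\v{s}\'ak M., Pfeifer C., 2019, Phys. Rev. D,
100, 084002.\\
Karageorgis P., Stalker J.G., 2008, Class. Quantum Grav., 25, 195021.\\
L\'opez D.F., Coley A.A., van den Hoogen R.J., 2025, preprint
(arXiv:2508.20314).\\
Mikhail F.I., 1962, Ain Shams Sci. Bull., 6, 87.\\
Robertson H.P., 1932, Ann. Math. (2), 33, 496.\\
Wanas M.I., Ammar S.A., 2009, preprint (arXiv:0906.4808) (WA).\\
Wanas M.I., Ammar S.A., 2010, Mod. Phys. Lett. A, 25, 1705.\\
Wanas M.I., et al., 2018, Int. J. Geom. Methods Mod. Phys., 15, 1850134.
\end{flushleft}
\end{document}
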